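# The Complexity of Stochastic Games with Distributional Entropy Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishna, Latha, Reji and Trivedi introduced discounted zero-sum games whose stage reward is the Shannon entropy of a distribution over states. For each of their three semantics, they placed the gap-value problem between NP-hardness and PSPACE. We show that the three semantics lie at three different places in this range. Fix any rational discount $\gamma$ and any positive gap, and let $N$ be the input length.

Under averaged-distribution semantics, the two-player problem is NP-complete for both the upper and the lower value. Under the two sampled semantics it is hard for the entire polynomial hierarchy, and we identify the number of quantifier alternations it captures. That number is $(1+o(1))\log_{1/\gamma}\log N$ for sampled profiles and $\log_{1/\gamma}\log\log N\pm O(1)$ for sampled transitions. The one-player sampled-transition problem lies in AM, and is AM-complete for all sufficiently small gaps.

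## 1 Introduction

When the rewards of a stochastic game are attached to states, either player can certify a bound on the value. The gap problem then lies in $\mathsf{NP}\cap\mathsf{coNP}$, even for concurrent games with limit-average objectives [AC]. Krishna, Latha, Reji and Trivedi [KLRT] study games in which the players instead steer a probability distribution. Min wants its discounted entropy to be small, and Max wants it to be large.

**Three semantics.** Since entropy is nonlinear, one must specify which random choices split mass and which are drawn. Under *averaged-distribution* semantics (av), all of them split mass. Under *sampled-profile* semantics (sp), the players' choices are drawn. Under *sampled-transition* semantics (st), the transitions are drawn too.

For a fixed discount and gap, [KLRT] prove membership in PSPACE under all three semantics, and in NP for one player under av and sp. They also prove NP-hardness for a sufficiently small gap. They leave open the complexity of the four cases with a PSPACE bound.

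**Algorithms and complexity.** Write $\Sigma_k\mathsf P$ for alternating polynomial time with at most $k=k(N)$ quantifier blocks, the first existential. Put
$$\theta_{\rm sp}=\log_{1/\gamma}\log N,\qquad \theta_{\rm st}=\log_{1/\gamma}\log\log N .$$
All classes are classes of promise problems. Reductions are deterministic, many-one and polynomial-time unless stated otherwise.

**Theorem 1 (Main theorem).** For all rational $\gamma\in(0,1)$ and $\varepsilon_0>0$ there is a constant $C$ for which the following hold.

1. $\mathsf{GapVal}^+_{{\rm av},\varepsilon_0}$ and $\mathsf{GapVal}^-_{{\rm av},\varepsilon_0}$ are NP-complete.
2. $\mathsf{GapVal}_{{\rm sp},\varepsilon_0}$ lies in $\Sigma_{\theta_{\rm sp}+C}\mathsf P$ and is hard for $\Sigma_{\theta_{\rm sp}-C\sqrt{\theta_{\rm sp}}}\mathsf P$.
3. $\mathsf{GapVal}_{{\rm st},\varepsilon_0}$ lies in $\Sigma_{\theta_{\rm st}+C}\mathsf P$ and is hard for $\Sigma_{\theta_{\rm st}-C}\mathsf P$.
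4. With one player, all three problems are NP-hard, and the st problem lies in AM. The latter is AM-complete if $\varepsilon_0\le c\gamma^2$, where $c>0$ is an absolute constant.

*Table 1. Complexity of the gap problem. The upper bounds of [KLRT] are in brackets.*

| Semantics | One player | General games |
|---|---|---|
| Averaged distribution | NP-complete [NP] | NP-complete [PSPACE] |
| Sampled profile | NP-complete [NP] | $(1+o(1))\theta_{\rm sp}$ alternations [PSPACE] |
| Sampled transition | AM-complete for small gaps [PSPACE] | $\theta_{\rm st}\pm O(1)$ alternations [PSPACE] |

Padding an input to length $2^{\log^aN}$ multiplies $\theta_{\rm sp}$ by $a$ and adds $\log_{1/\gamma}a$ to $\theta_{\rm st}$. Hence we obtain the following.

**Corollary 2.** Under quasi-polynomial-time reductions, the sp problem is complete for $\Sigma_{O(\log\log N)}\mathsf P$ and the st problem is complete for $\Sigma_{\theta_{\rm st}+O(1)}\mathsf P$. Neither lies in the polynomial hierarchy unless the hierarchy collapses. Neither is PSPACE-hard under polynomial-time reductions unless $\mathsf{PSPACE}=\Sigma_{O(\log\log N)}\mathsf P$.

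**Related Work.** The closest work is [KLRT], from which we take the model, the Bellman equations and the truncation argument. Akshay et al. [AGNS] prove hardness for a worst-case entropy objective with one controller. The hardness gadget of [KLRT] is minimum-entropy set cover [HK]. That problem is approximable within $\log e$ bits [CFJ], so arbitrary gaps need a different construction.

Writing a value as an envelope of linear functions is classical for POMDPs [SS], including those with belief-dependent rewards [ABTC]. The variational formula for entropy appears in a remark of [KLRT]. We combine these with the sampling argument behind sparse minimax strategies [LY, Alt]. Sampled lookahead trees come from [KMN]. Our use of both quantifier orders for a matrix game follows work on symmetric alternation [RS, FIKU].

Constant-gap hardness for alternating constraint games is due to [KL, CFLS], and its AM analogue to Drucker [Dru]. Here the gap must grow in order to survive discounting. Our verification arena is an interactive variant of a decodable PCP [DH]. It borrows the degree recursion of [DFKRS, DHK], decoding along lines from [STV], and the use of one random evaluation to select from a list [STV, BGKS].

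**Contributions.**

1. *Certificates.* Both averaged values have short certificates despite the presence of Max. So does the st value, up to additive error $O(\log\log N)$.
2. *Upper bounds.* We lower all four PSPACE bounds of [KLRT].
3. *Hardness.* We prove lower bounds that match to the precision in Table 1. The two-player bounds hold for every fixed gap.

## 2 Problem Definition

Logarithms have base two, $H$ is Shannon entropy, and $\langle\mu,w\rangle=\sum_s\mu(s)w(s)$.

**The game setting.** An arena has $n$ states $S=S_{\min}\uplus S_{\max}$, enabled actions at each state, transition laws $\Delta(s,\alpha,\cdot)$, and an initial distribution $\mu_0$. It is *one-player* if $S_{\max}=\emptyset$. *Pure profiles* $a,b$ choose an action at every state of Min and Max respectively. *Mixed actions* $x,y$ choose a law on actions at every such state, and $\pi_{x,y}(s,\alpha)$ is the resulting probability of $\alpha$ at $s$. Put
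$$\Upsilon_{x,y}\mu=\sum_{s,\alpha}\mu(s)\pi_{x,y}(s,\alpha)\Delta(s,\alpha,\cdot),\qquad \Psi_\xi\mu=\sum_s\mu(s)\delta_{\xi(s)}\quad(\xi:S\to S).$$

**Three semantics.** In each round the players move simultaneously, knowing all distributions so far.

- Under av they choose $x,y$, and $\mu$ becomes $\Upsilon_{x,y}\mu$.
- Under sp they draw $a,b$ independently from laws of their choice, and $\mu$ becomes $\Upsilon_{a,b}\mu$.
- Under st they draw $a,b$ in the same way. Each state $s$ then independently draws a successor $\xi(s)$ under its action, and $\mu$ becomes $\Psi_\xi\mu$.

**Decision problems.** The payoff is $(1-\gamma)\sum_t\gamma^t\,\mathbb E H(\mu_t)$. Its inf-sup and sup-inf values are $V^+_\star$ and $V^-_\star$. An input is an explicitly listed rational arena and a rational threshold $v$. The problem $\mathsf{GapVal}^\pm_{\star,\varepsilon_0}$ is to accept if $V^\pm_\star(\mu_0)\le v-\varepsilon_0$ and to reject if $V^\pm_\star(\mu_0)\ge v+\varepsilon_0$.

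Implicit constants may depend on $\gamma$ and $\varepsilon_0$. By padding, we assume that $N$ is sufficiently large. We set
$$L=\lceil\log N\rceil,\qquad \epsilon=(1-\gamma)\min\{\varepsilon_0,1\}/10,$$
and let $T=O(\log\log N)$ be least with $\gamma^TL\le\epsilon$.

## 3 Bellman Characterisations and Certificates

**Fact 3 ([KLRT]).** Both sampled semantics are determined. Each of $V^+_{\rm av},V^-_{\rm av},V_{\rm sp},V_{\rm st}$ is the fixed point of a $\gamma$-contraction $\mathcal Tf=(1-\gamma)H+\gamma\mathcal Cf$, where $\mathcal Cf(\mu)$ is, respectively,
$$\min_x\max_yf(\Upsilon_{x,y}\mu),\quad \max_y\min_xf(\Upsilon_{x,y}\mu),\quad \operatorname{val}[f(\Upsilon_{a,b}\mu)]_{a,b},\quad \operatorname{val}[\mathbb E_{\xi\mid a,b}f(\Psi_\xi\mu)]_{a,b}.$$
Here val is the value of a matrix game. The iterates $W_r=\mathcal T^r0$ satisfy $0\le V-W_r\le\gamma^rL$. With one player, pure profiles suffice and $V^\pm_{\rm av}=V_{\rm sp}$.

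A *table* $c$ assigns a real number to every enabled pair $(s,\alpha)$. For $w:S\to\mathbb R$, let $\Delta w$ be the table $\sum_{s'}\Delta(s,\alpha,s')w(s')$. Put $c_\mu(x,y)=\sum_{s,\alpha}\mu(s)\pi_{x,y}(s,\alpha)c(s,\alpha)$ and
$$B(c_1,\dots,c_k)(s)=\begin{cases}\frac1k\sum_j\min_\alpha c_j(s,\alpha)&s\in S_{\min},\\[2pt] \max_\alpha\frac1k\sum_jc_j(s,\alpha)&s\in S_{\max}.\end{cases}$$
Let $B_a$ be the same operator with Min restricted to the actions $a(s)$. The next lemma replaces Max's global choice by a statewise maximum.

**Lemma 4 (Sparse backups).** Let $c,c_1,\dots,c_k$ range over a finite nonempty set of tables with entries in $[0,U]$. Let $\tau>0$ and $k\ge U^2\tau^{-2}\ln(2N)$. For every $\mu$,
$$0\le\min_{c_1,\dots,c_k}\langle\mu,B(c_1,\dots,c_k)\rangle-\max_y\min_x\min_cc_\mu(x,y)\le\tau,$$
$$0\le\min_{a,c_1,\dots,c_k}\langle\mu,B_a(c_1,\dots,c_k)\rangle-\min_x\max_y\min_cc_\mu(x,y)\le\tau.$$

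Call $f$ *certified* if $f(\mu)$ is the minimum, over certificates of length $N^{O(1)}$, of a rational number computable in polynomial time from the arena, $\mu$ and the certificate.

**Theorem 5 (Averaged certificates).** Each of $V^+_{\rm av}$ and $V^-_{\rm av}$ is uniformly within $\varepsilon_0/2$ of a certified function.

*Proof intuition (full proof in Appendix B.2).* Entropy is a minimum of linear functions. Lemma 4 preserves this form through a Bellman step, using $O(L^3)$ continuations. The resulting tree has only $(O(L^3))^T=N^{o(1)}$ nodes.

**Theorem 6 (Sampled-transition certificates).** $V_{\rm st}$ is uniformly within $O(\log\log N)$ of a certified function with values in $[0,L]$.

*Proof intuition (full proof in Appendix B.3).* Atoms merge but never split, so an atom can keep the shortest code length it has been assigned. We additionally shorten that length by $O(\log L)$ bits in every round. Atoms of mass $2^{-\lambda}$ then depend on far fewer than $2^\lambda$ bits of the certificate. Max can therefore round a mixed action independently at small cost.

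## 4 Gap Value Upper Bounds

Guessing the certificate of Theorem 5 gives the first bound.

**Theorem 7 (Averaged distributions).** $\mathsf{GapVal}^\pm_{{\rm av},\varepsilon_0}\in\mathsf{NP}$.

**Theorem 8 (Sampled semantics).** For $\star\in\{{\rm sp},{\rm st}\}$, $\mathsf{GapVal}_{\star,\varepsilon_0}\in\Sigma_{\theta_\star+O(1)}\mathsf P$.

*Proof intuition (full proof in Appendix C.1).* Start value iteration from $0$ under sp, and from the function of Theorem 6 under st. Then $\theta_\star+O(1)$ steps suffice. Writing the steps alternately as min-max and max-min costs one quantifier block per step.

**The One-Player Case.** Under st, a lone minimiser still reacts to several rounds of chance moves. These rounds can be collapsed into one.

**Theorem 9.** For one-player arenas, $\mathsf{GapVal}_{{\rm st},\varepsilon_0}\in\mathsf{AM}$.

*Proof intuition (full proof in Appendix C.2).* A sample of $N^{2/M}L^{O(1)}$ transition outcomes approximates every Bellman step within $\epsilon+\log M$. At all but the first few depths $t$ we take $M=t^2$. The discounted error is small, and the sampled tree has polynomial size.

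## 5 Gap Value Lower Bounds

**Theorem 10 (Two-player hardness).** For some constant $C$, the sp problem is hard for $\Sigma_{\theta_{\rm sp}-C\sqrt{\theta_{\rm sp}}}\mathsf P$, and the st problem is hard for $\Sigma_{\theta_{\rm st}-C}\mathsf P$.

*Proof intuition (full proof in Appendices D.1–D.4).* The players evaluate a quantified formula by writing encodings of their moves, one symbol on each atom. Min must then prove that she has won. Failure costs her $(\log N)^{1-o(1)}$ bits of entropy.

Under st this test needs many copies of every atom, and Max could write different symbols on different copies. We deter him by letting Min merge copies that he has treated differently. The deterrent is worth $\Theta(\log\log N)$ bits, which matches the error in Theorem 6.

**Theorem 11 (One-player hardness).** For every $\varepsilon_0$, all three one-player problems are NP-hard. There is an absolute $c>0$ such that the one-player st problem is AM-hard whenever $\varepsilon_0\le c\gamma^2$.

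The proof is in Appendix D.5. Theorems 7–11 together give Theorem 1.

## 6 Conclusion

Under averaging, a maximiser adds no complexity, although it can destroy determinacy. Under sampling, it raises the problem above every level of the polynomial hierarchy, unless the hierarchy collapses.

Two gaps remain in our classification. For sp, the bounds differ by $O(\sqrt{\log\log N})$ alternations. For one-player st and large $\varepsilon_0$, we know only NP-hardness and membership in AM. We have not addressed the exact-threshold and mean-payoff questions of [KLRT].

## Guide to the appendix

| Appendix | Contents | Supports |
|---|---|---|
| A | Entropy, concentration and counting | All later proofs |
| B | Sparse backups and certificates | Lemma 4, Theorems 5 and 6 |
| C | Alternating and Arthur–Merlin algorithms | Theorems 8 and 9 |
| D | Verification, debates and reductions | Theorems 10 and 11 |

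## A Extended Preliminaries

We use the following standard facts.

**(E1)** If $\sum_s2^{-\ell(s)}\le Z$, then $H(\mu)\le\langle\mu,\ell\rangle+\log Z$. This is Gibbs' inequality.

**(E2)** For any mixture, $0\le H(\sum_cp_c\mu_c)-\sum_cp_cH(\mu_c)\le H(p)$.

**(E3)** If $d_{\rm TV}(\mu,\nu)\le\tau$, then $|H(\mu)-H(\nu)|\le\omega_n(\tau):=\tau\log n+2\sqrt\tau$. The update maps do not increase total variation distance, so by induction all the $W_r$ and $V$ have the same modulus. Logarithms and entropies of rational data can be approximated to $p$ bits in time polynomial in $p$ and the input length. See [KLRT].

**(E4)** If $\hat\nu$ is the empirical law of $R$ independent points in a set of size $n$, then $\mathbb E\,d_{\rm TV}(\hat\nu,\mathbb E\hat\nu)\le\sqrt{n/R}$. This follows from $\operatorname{Var}\hat\nu(s)\le\mathbb E\hat\nu(s)/R$ and Cauchy–Schwarz.

**(E5)** Let $X$ be a function of independent variables. Suppose that changing the $i$-th variable changes $X$ by at most $c_i$, where $\sum c_i^2\le\sigma^2$. Then $\Pr[X-\mathbb EX\ge t]\le e^{-2t^2/\sigma^2}$ [McD]. For $M$ such functions, the underlying exponential-moment bound gives $\mathbb E\max_j(\mathbb EX_j-X_j)\le\sigma\sqrt{(\ln M)/2}$.

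**(E6)** In a space of total mass at most $m$, consider sets of mass at least $\delta$ whose pairwise intersections have mass at most $\rho\le\delta^2/(3m)$. There are at most $2m/\delta$ of them. Otherwise $K=\lceil2m/\delta\rceil$ of them would have a union of mass at least $K\delta-\binom K2\rho\ge2K\delta/3>m$.

## B Bellman Characterisations and Certificates

### B.1 Proof of Lemma 4

Let $a_j$ minimise $c_j$ at every state of Min. By the definition of $B$,
$$\frac1k\sum_j(c_j)_\mu(a_j,y)\le\langle\mu,B(c_1,\dots,c_k)\rangle\qquad\text{for all }y.\tag{1}$$
This gives the first lower bound.

The function $y\mapsto\min_xc_\mu(x,y)$ is affine. By the minimax theorem, there is therefore a law $p$ on tables with
$$\max_y\min_x\min_cc_\mu(x,y)=\sum_{s\in S_{\min}}\mu(s)\,\mathbb E_p\min_\alpha c(s,\alpha)+\sum_{s\in S_{\max}}\mu(s)\max_\alpha\mathbb E_pc(s,\alpha).$$
At most $N$ expectations occur on the right. Draw $c_1,\dots,c_k$ independently from $p$. By (E5) and a union bound, with positive probability no empirical mean exceeds its expectation by $\tau$. This gives the first upper bound.

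For the second statement, minimax gives
$$\max_y\min_cc_\mu(x,y)=\min_p\max_y\mathbb E_pc_\mu(x,y).$$
The function $c_\mu(x,y)$ is the sum of an affine function of $x$ and an affine function of $y$. Hence the right side is a minimum of affine functions of $x$. It is concave, and so is minimised at a pure profile. Now apply the first statement with Min restricted to each pure profile in turn. ∎

### B.2 Proof of Theorem 5

For $m\in\{1,\dots,N^2+1\}^S$, compute a multiple $\ell_m(s)$ of $\epsilon/2$ that exceeds $\log(\|m\|_1/m_s)$ by an amount in $[0,\epsilon]$. Then $0\le\ell_m\le4L$, and
$$H(\mu)\le\min_m\langle\mu,\ell_m\rangle\le H(\mu)+2\epsilon.$$
The first inequality is (E1). For the second, take $m_s=\lfloor N^2\mu(s)\rfloor+1$, so that $\|m\|_1/m_s\le(1+1/N)/\mu(s)$.

Let $k=\lceil16L^2\epsilon^{-2}\ln(2N)\rceil$ and $\mathcal W_0=\{0\}$. Let $\mathcal W_{r+1}$ consist of all vectors
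$$(1-\gamma)\ell_m+\gamma B(\Delta w_1,\dots,\Delta w_k),\qquad w_1,\dots,w_k\in\mathcal W_r.$$
For the upper value, use $B_a$ with an arbitrary pure profile $a$ in place of $B$. All entries lie in $[0,4L]$.

Put $f_r(\mu)=\min_{w\in\mathcal W_r}\langle\mu,w\rangle$. Since $\langle\Upsilon_{x,y}\mu,w\rangle=(\Delta w)_\mu(x,y)$, Lemma 4 gives
$$\mathcal Tf_r\le f_{r+1}\le\mathcal Tf_r+2\epsilon.$$
By Fact 3, $\|f_T-V\|_\infty\le\epsilon+2\epsilon/(1-\gamma)\le\varepsilon_0/2$.

A member of $\mathcal W_T$ is described by a $k$-ary tree of depth $T$. Each internal node carries a vector $m$, and also a profile $a$ in the case of the upper value. The tree has $2^{O((\log\log N)^2)}=N^{o(1)}$ nodes.

The vector can be computed exactly from the leaves upwards. Each level multiplies a common denominator by an integer of $O(N)$ bits, so this takes polynomial time. Thus $f_T$ is certified. ∎

### B.3 Proof of Theorem 6

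Here $W_r$ denotes the st iterates.

**Step 1: potentials.** A *code* is a map $\ell:S\to\{0,\dots,L\}$ with $\sum_s2^{-\ell(s)}\le2$. Put
$$\lambda_\mu(s)=\min\{L,\lceil\log(1/\mu(s))\rceil\},$$
with value $L$ if $\mu(s)=0$. This is a code. It satisfies $\langle\mu,\lambda_\mu\rangle\le H(\mu)+1$ and $\mu(s)\le2^{1-\lambda_\mu(s)}$.

Let $k=\lceil L^2\ln(2N)\rceil$ and $G=\lceil\log(2L^5+k)\rceil=O(\log L)$. We define sets $\mathcal U_r$ and $\mathcal V_r$ of functions on $S\times\{0,\dots,L\}$, starting with $\mathcal U_0=\{0\}$. The members of $\mathcal V_r$ are
$$v_{\ell,u}(s,\lambda)=u\bigl(s,\min\{(\lambda-G)^+,\ell(s)\}\bigr),\qquad \ell\text{ a code},\ u\in\mathcal U_r.$$
The members of $\mathcal U_{r+1}$ are
$$u(\cdot,\lambda)=(1-\gamma)\lambda+\gamma B\bigl(\Delta v_1(\cdot,\lambda),\dots,\Delta v_k(\cdot,\lambda)\bigr),\qquad v_j\in\mathcal V_r.$$
By induction, all these functions are nondecreasing in $\lambda$ and take values in $[0,\lambda]$. Put
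$$f_r(\mu)=\min_{u\in\mathcal U_r}\sum_s\mu(s)u(s,\lambda_\mu(s)).$$
As in B.2, $f_T$ is certified by a tree with $N^{o(1)}$ nodes.

**Step 2: counting.** Let $K_r(\lambda)$ be the logarithm of the number of restrictions of members of $\mathcal V_r$ to $S\times\{0,\dots,\lambda\}$. We claim that
$$K_r(\lambda)\le L^{-4}2^\lambda.\tag{2}$$
If $r=0$ or $\lambda\le G$, the restriction is zero. Otherwise it is determined by $\min\{\ell,\lambda-G\}$ and by the restrictions, to levels at most $\lambda-G$, of $k$ members of $\mathcal V_{r-1}$.

At most $2^{\lambda-G}$ states have $\ell(s)<\lambda-G$. So $\min\{\ell,\lambda-G\}$ has at most $(nL+1)^{2^{\lambda-G}}$ possibilities. By induction,
$$K_r(\lambda)\le2^{\lambda-G}(2L+kL^{-4})\le L^{-4}2^\lambda.$$

**Step 3: $f_r\le W_r+c$, where $c=2/(1-\gamma)$.** This is clear for $r=0$. Assume it for $r$ and fix $\mu$. For $v\in\mathcal V_r$, put
$$X_v(\xi)=\sum_s\mu(s)v(\xi(s),\lambda_\mu(s)).$$
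Given $\xi$, take $\ell=\lambda_{\Psi_\xi\mu}$ and take $u$ attaining $f_r(\Psi_\xi\mu)$. Monotonicity gives
$$\min_vX_v(\xi)\le f_r(\Psi_\xi\mu)\le W_r(\Psi_\xi\mu)+c.\tag{3}$$

Suppose Min plays $a$, and Max draws his actions independently according to $y$. The successors $\xi(s)$ are then independent. Split $X_v$ into parts $X_{v,\lambda}$ according to the value $\lambda=\lambda_\mu(s)$. The part with $\lambda=0$ vanishes, and each other part has $\sigma^2\le L^22^{1-\lambda}$ in (E5). By (2),
$$\mathbb E\max_v(\mathbb EX_{v,\lambda}-X_{v,\lambda})\le1/L.$$
Summing over $\lambda$ yields $\mathbb E\min_vX_v\ge\min_v\mathbb EX_v-1$. Together with (3), this gives
$$\mathcal CW_r(\mu)\ge\max_y\min_a\min_v\mathbb EX_v-c-1.$$

Now $\mathbb EX_v=c^v_\mu(a,y)$ for the table $c^v(s,\alpha)=\sum_{s'}\Delta(s,\alpha,s')v(s',\lambda_\mu(s))$. Apply Lemma 4 with $\tau=1$. Since $B$ acts state by state,
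$$f_{r+1}(\mu)\le(1-\gamma)(H(\mu)+1)+\gamma(\mathcal CW_r(\mu)+c+2)\le W_{r+1}(\mu)+c.$$

**Step 4: the converse.** Put $c'=(G+1)/(1-\gamma)$. Let $u\in\mathcal U_r$ and $Z\ge2$, and let $\lambda:S\to\{0,\dots,L\}$ satisfy $\sum_s2^{-\lambda(s)}\le Z$. We show by induction that, for all $\mu$,
$$W_r(\mu)\le\sum_s\mu(s)u(s,\lambda(s))+\log Z+c'.\tag{4}$$
The case $r=0$ is clear.

Let $u\in\mathcal U_{r+1}$ be built from $v_j=v_{\ell_j,u_j}$. Put $c_j(s,\alpha)=\sum_{s'}\Delta(s,\alpha,s')v_j(s',\lambda(s))$. Min draws $j$ uniformly and plays the profile $a_j$ from (1). Given $j$ and $\xi$, define
$$\lambda'(s')=\min\bigl(\{\ell_j(s')\}\cup\{(\lambda(s)-G)^+:\xi(s)=s'\}\bigr).$$
Then $\sum_{s'}2^{-\lambda'(s')}\le2+2^GZ\le2^{G+1}Z$. The induction hypothesis and monotonicity give
$$W_r(\Psi_\xi\mu)\le\sum_s\mu(s)v_j(\xi(s),\lambda(s))+\log Z+G+1+c'.$$
Average over $j$ and $\xi$ against any profile of Max, and use (1):
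$$\mathcal CW_r(\mu)\le\langle\mu,B(c_1,\dots,c_k)\rangle+\log Z+G+1+c'.$$
By (E1), $H(\mu)\le\langle\mu,\lambda\rangle+\log Z$. Since $\gamma(G+1+c')\le c'$, these two bounds prove (4) for $r+1$.

Taking $\lambda=\lambda_\mu$ and $Z=2$ gives $W_T\le f_T+1+c'$. With Step 3 and Fact 3, we obtain $\|V_{\rm st}-f_T\|_\infty=O(G)$. ∎

## C Gap Value Upper Bounds

A *scenario* $\zeta$ independently draws a successor $\zeta(s,\alpha)\sim\Delta(s,\alpha,\cdot)$ for every enabled pair. Profiles $a,b$ select from it a map $\zeta_{a,b}:S\to S$, which has the law of $\xi$. Scenarios can be sampled from fair coins with exponentially small statistical error.

### C.1 Proof of Theorem 8

**Step 1: truncation.** Let $f_0=0$ under sp, and let $f_0$ be the function of Theorem 6 under st. Put $f_j=\mathcal T^jf_0$, which has values in $[0,L]$. Matrix-game values are 1-Lipschitz in their entries, so $\mathcal T$ is a $\gamma$-contraction on all bounded functions. Hence $\|f_t-V_\star\|_\infty\le\epsilon$ for some $t=\theta_\star+O(1)$.

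**Step 2: sampling.** Under st, at most $n^n$ distributions are reachable from $\mu_0$, and there are at most $N^n$ pairs of profiles. Draw polynomially many scenarios. By (E5) and a union bound, with probability at least $0.9$ their average approximates $\mathbb E_{\xi\mid a,b}f_j(\Psi_\xi\mu)$ within $\epsilon$, simultaneously for all reachable $\mu$, all $a,b$ and all $j<t$. Fix such scenarios until Step 4.

Sampling from optimal strategies, as in [LY, Alt], gives a $k=N^{O(1)}$ with the following property. For every matrix $M$ indexed by profiles, with entries of size $O(L)$, both
$$\min_{a_1,\dots,a_k}\max_b\frac1k\sum_iM_{a_i,b}\qquad\text{and}\qquad\max_{b_1,\dots,b_k}\min_a\frac1k\sum_iM_{a,b_i}$$
are within $\epsilon$ of $\operatorname{val}M$.

Let $\hat f_0$ be $f_0$ rounded up to a multiple of $\epsilon$. Define $\hat f_j$ from $\hat f_{j-1}$ by the Bellman recursion with the following changes:

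- Use the first sparse form for even $j$ and the second for odd $j$.
- Under st, replace the expectation by the scenario average.
- Replace $H$ by an $\epsilon$-approximation $\hat H$.
- Round the result up to a multiple of $\epsilon$.

Each step adds error at most $4\epsilon$. Therefore $|\hat f_t(\mu_0)-V_\star(\mu_0)|\le\epsilon+4\epsilon/(1-\gamma)\le\varepsilon_0/2$.

**Step 3: counting blocks.** Once the profiles are chosen, a step averages over polynomially many successors $\mu_i$. Let $z,z_i$ range over multiples of $\epsilon$ of size $O(L)$. Let $A$ be the condition $(1-\gamma)\hat H(\mu)+\gamma\operatorname{avg}_iz_i\le z$. Then $\hat f_j(\mu)\le z$ is equivalent to
$$\exists\vec a\ \forall b,(z_i)\ \bigl[A\ \text{ or }\ \exists i:\hat f_{j-1}(\mu_i)\le z_i-\epsilon\bigr]\qquad(j\text{ even}),$$
$$\forall\vec b\ \exists a,(z_i)\ \bigl[A\ \text{ and }\ \forall i:\hat f_{j-1}(\mu_i)\le z_i\bigr]\qquad(j\text{ odd}).$$

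Since $i$ has a polynomial range, $\exists i\,\forall w\,P(i,w)$ can be replaced by $\forall(w_i)_i\,\exists i\,P(i,w_i)$, and dually. Apply this once between each pair of consecutive levels. The prefix becomes
$$\exists\vec a\quad\forall b,(z_i),(\vec b_i)_i\quad\exists i,a,(z'_{i'}),(\vec a_{i'})_{i'}\quad\forall i',\dots$$
Each level adds one block. Every block has polynomial length, because only the selected branch is continued. The final condition $\hat f_0(\mu)\le z$ is in NP, and all distributions have polynomial bit length. So $t+O(1)$ blocks suffice.

**Step 4: removing the randomness.** Under st, take the majority over polynomially many independent samples to make the error exponentially small. Lautemann's shifting argument [Lau] then replaces the random string by one existential and one universal block. The majority and the disjunction over shifts are monotone. Their polynomially many subcomputations can therefore run in parallel, block by block, without further alternations. ∎

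### C.2 Proof of Theorem 9

Let $S_{\max}=\emptyset$, and let $W_r$ be the st iterates. Extend $W_r$ and $H$ to nonnegative measures by homogeneity: $W_r(\rho)=|\rho|W_r(\rho/|\rho|)$, where $|\rho|$ is the total mass.

**Lemma 12 (Mixing).** For measures $\rho_1,\dots,\rho_M$ and positive numbers $q_c$ summing to one,
$$0\le W_r\Bigl(\sum_c\rho_c\Bigr)-\sum_cW_r(\rho_c)\le\sum_c|\rho_c|\log(1/q_c).$$

*Proof.* The one-player recursion preserves concavity, which gives the left inequality.

For the right inequality, use induction on $r$ and fix the sum $\rho=\sum_c\rho_c$. The function $\sum_c[W_r(\rho_c)+|\rho_c|\log(1/q_c)]$ is concave on the polytope of decompositions of $\rho$. It is minimised at a vertex, where the $\rho_c$ have disjoint supports.

In that case Min can combine optimal first profiles for the $\rho_c$ into a single profile. The entropy term satisfies the required inequality by (E1) and (E2). The continuation satisfies it by induction, because $\Psi_\xi$ is linear and preserves mass. ∎

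Put $D=N^2$, and call a measure a *grid measure* if its coordinates are multiples of $1/D$. The maps $\Psi_\xi$ preserve this property. By (E3), rounding $\mu_0$ to a grid distribution changes the value by at most $\epsilon$.

Since $W_r(\delta_s)=0$, Lemma 12 shows that adding an atom of mass $m$ to a measure of mass at most $1-m$ increases $W_r$ by an amount in $[0,m\log(e/m)]$. Hence moving an atom of mass $m\ge1/D$ changes $W_r$ by at most $3Lm$.

**Lemma 13 (Uniform sampling).** Let $1\le M\le L$, and draw $K=\lceil D^{1/M}L^6\rceil$ scenarios. With probability at least $1-1/N$, all $r\le T$, all grid distributions $\mu$ and all profiles $a$ satisfy
$$\Bigl|\frac1K\sum_iW_r(\Psi_{\zeta^i_a}\mu)-\mathbb E_{\xi\mid a}W_r(\Psi_\xi\mu)\Bigr|\le\epsilon+\log M.$$

*Proof.* Split $\mu$ into parts $\rho_1,\dots,\rho_M$ with disjoint supports, where the atoms of $\rho_c$ have masses in $[D^{-c/M},D^{-(c-1)/M}]$. Then $\rho_c$ has at most $m_c=D^{c/M}$ atoms. There are at most $(ND+1)^{m_c}\le N^{4m_c}$ possibilities for $\rho_c$ together with the actions on its support.

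For each possibility, the sample average of $W_r(\Psi_{\zeta_a}\rho_c)$ has $\sigma^2\le9L^2D^{1/M}/(Km_c)$ in (E5). It deviates from its mean by $\epsilon/M$ with probability at most $2\exp(-2\epsilon^2L^2m_c/9)$. For large $N$, a union bound over all possibilities, all $c$ and all $r$ leaves failure probability at most $1/N$.

By Lemma 12 with $q_c=1/M$, both the sample average and the expectation for $\mu$ exceed the sums of their parts by amounts in $[0,\log M]$. The claim follows. ∎

Choose a constant $t_0\ge1$ with $\sum_{t\ge t_0}\gamma^t\log t^2\le\epsilon$. Put $M_t=1$ for $t<t_0$, and $M_t=t^2$ for $t_0\le t<T$. Then $M_t\le L$.

For each $t<T$, Arthur sends the $K_t$ scenarios that Lemma 13 requires for $M=M_t$. They define a tree with
$$\prod_tK_t\le D^{t_0+2}(2L^6)^T=N^{O(1)}$$
leaves. Merlin sends a pure profile for each node. Arthur computes the distribution at every node and evaluates the average discounted entropy within $\epsilon$. He accepts if the result is at most $v$.

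The minimum of this average over Merlin's messages is the value of the Bellman recursion with sample averages in place of expectations. With probability at least $1-T/N$, it differs from $W_T(\mu_0)$ by at most
$$\sum_t\gamma^{t+1}(\epsilon+\log M_t)\le\epsilon/(1-\gamma)+\epsilon.$$
Including truncation, rounding and evaluation, the total error is at most $\varepsilon_0/2$. This is an AM protocol. ∎

## D Gap Value Lower Bounds

A *layered arena of depth $d$* has layers $0,\dots,d$. Each transition advances one layer, except that layer $d$ is absorbing. For a one-player layered arena and a distribution $\nu$ on one layer, let $F(\nu)$ be the least terminal entropy achievable under av. By backward induction, $F$ is concave, is attained by pure profiles, and has the modulus in (E3).

In all our reductions, the entropies before time $d$ are known numbers that do not depend on the pure profiles played. The payoff is then a known constant plus $\gamma^d$ times the terminal entropy. It suffices to separate the terminal entropies of yes- and no-instances by $3\varepsilon_0\gamma^{-d}$. A rational threshold is then obtained by approximating the midpoint.

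### D.1 The verification arena

**Lemma 14 (Verification).** Let $r,g,b$ be integers with $\sqrt{\log L}\le r\le\frac14\log L$ and $1\le g,b\le L/4^r$. Put $J=\lceil2(\log L)/r\rceil+1$. Let $\mathcal Z$ be a set of words $z=(z_i)_{i\in I}$ over $\{0,1\}^b$, given by a nondeterministic circuit of size $N^{O(1)}$.

In time $N^{O(1)}$ one can construct a one-player layered arena of depth $O(J)$ with first layer $I\times\{0,1\}^b$, and an explicit distribution with entropy $H^*$. For every law $\nu$ of $(i,\eta)$ with $i$ uniform, they satisfy the following.

1. For every $z\in\mathcal Z$, $F(\nu)\le H^*+1+g\Pr[\eta\ne z_i]$.
2. If $\Pr[\eta=z_i]\le4^{-g}$ for every $z\in\mathcal Z$, then $F(\nu)\ge H^*+2^{-O(J)}g$.

Every nonterminal state records its entire history. Chance moves are uniform on sets that depend only on the layer.

*Proof.* **Step 1: proofs of proximity.** We use [Din, Corollary 9.3]. It converts a satisfiable circuit, in polynomial time, into constraints on pairs of variables. The variables are the input bits and auxiliary variables over a fixed alphabet. Every accepted input extends to a satisfying assignment. Every extension of an input at relative distance $\tau$ from the accepted inputs violates an $\Omega(\tau)$ fraction of the constraints.

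Let $P(M,\pi)$ be a circuit on a *message* $M$ and a *parameter* $\pi$. Add one unused parameter value on which $P$ always holds. Encode $M$ and $\pi$ to equal lengths by an explicit binary linear code Enc of constant relative distance. Apply the result above to the circuit that accepts the encodings of pairs satisfying $P$. Then, for each $\pi$, substitute $\operatorname{Enc}(\pi)$ into the constraints, keeping the substituted variables as dummies.

This gives a constraint system with a message block, numbered $0$, and an auxiliary block, numbered $1$. Let Dec be nearest-codeword decoding. For an absolute constant $\rho_0>0$, the system has these properties.

- The pair of variables read by each constraint does not depend on $\pi$.
- If $P(M,\pi)$ holds, then $\operatorname{Enc}(M)$ extends to a satisfying assignment.
- If $P(\operatorname{Dec}(y),\pi)$ fails, then every extension of $y$ violates at least a $\rho_0$ fraction of the constraints.

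The last property holds because every accepted pair has a different message or a different parameter, and so lies at constant distance. We may allow values in a larger field: illegal values violate their constraints, and Dec reads them as zero.

**Step 2: parameters.** Let $\mathbb F$ have $q=2^f$ elements, where $f=20\lceil L/4^r\rceil$. Then $2^g\le q^{1/20}$ and $f\ge20\sqrt L$. Define predicates $P_0,\dots,P_J$ as follows.

- For $P_0$, the message is a word $z$ with a witness, and the parameter is $(i,\eta)$. The predicate says that the witness proves $z\in\mathcal Z$ and that $z_i=\eta$.
- For $P_j$ with $j\ge1$, the message is a univariate polynomial $M$ over $\mathbb F$ of degree at most $d_{j-1}$, and the parameter is $(t,a,w)$. The predicate says that $M(t)=a$ and $M(0)=w$.

For $j<J$, let $s_j$ be the size of the constraint system for $P_j$. Put $m_0=C_04^r$ for a large constant $C_0$, and $m_j=2^r$ for $j\ge1$. Identify the variables of each block with points of a grid in $\mathbb F^{m_j}$ of side $\lceil s_j^{1/m_j}\rceil$. Each assignment to a block then extends to a polynomial of total degree at most $d_j=\lfloor m_js_j^{1/m_j}\rfloor$.

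We have $\log s_0=O(L)$ and
$$\log s_{j+1}=O\bigl((\log s_j)/m_j+\log L\bigr)\le2^{-r/2}\log s_j+O(\log L).$$
It follows that $\log s_j=O(f)$ for $j\ge1$, that $d_j\le q^{1/10}$ for all $j$, and that $\log s_{J-1}=O(\log L)$. At level $J-1$, use a Boolean cube of dimension $\lceil\log s_{J-1}\rceil\le2^r$ instead of the grid. This gives $d_{J-1}=O(\log L)$.

**Step 3: the arena.** Start with the parameter $\pi_0=(i,\eta)$ and an empty string $\kappa_0$. At level $j=0,\dots,J-1$, put $\kappa_j^0=\kappa_j$, and let $\kappa_j^1$ consist of $i$ and all earlier chance moves. The level is played as follows.

1. Chance draws $x_j\in\mathbb F^{m_j}$. Min announces $a_j^0,a_j^1\in\mathbb F$.
2. Chance draws a constraint of the system for $P_j$ with parameter $\pi_j$. Min announces values for its two variables. If they violate it, the play is marked *rejected*, but continues.
3. Chance selects one of the two variables. Say it is the point $p$ of block $e$, with announced value $w$. Chance also draws $t\in\mathbb F^*$. Set
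$$v=(x_j-p)/t,\qquad \kappa_{j+1}=(e,\kappa_j^e,p,v),\qquad \pi_{j+1}=(t,a_j^e,w).$$

Finally, Min announces a message $M_J$ in full. The play is rejected if $P_J(M_J,\pi_J)$ fails.

There are $2J+1$ *tests*, each with a key and a label. Test $(j,e)$ has key $(j,e,\kappa_j^e,x_j)$ and label $a_j^e$. The last test has key $(J,\kappa_J)$ and label $M_J$. Chance picks a test, and the play is absorbed at the state (key, label). In a rejected play, the label is replaced by one of $2^g$ fresh symbols, chosen uniformly.

A history has $O(L)$ bits. Indeed, level $0$ uses $O(L)$ bits, each of the other $O(r)$ levels uses $O(L/2^r)$, and $M_J$ uses $O(f\log L)=O(L)$. So the arena has polynomial size.

Keys depend only on $i$ and the chance moves. Their law is therefore fixed, and we let $H^*$ be its entropy. The terminal entropy equals $H^*+H(\text{label}\mid\text{key})$.

**Step 4: completeness.** Fix $z\in\mathcal Z$ and a witness, which together form $M_0$. Min plays as if $\eta=z_i$. At level $j$ she extends $\operatorname{Enc}(M_j)$ to a satisfying assignment, and extends both blocks to polynomials. She announces their values at $x_j$ and answers the constraint truthfully. She takes $M_{j+1}$ to be the restriction of the polynomial of block $e$ to the line $\tau\mapsto p+\tau v$.

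By induction, $M_j$ depends only on $\kappa_j$, and the auxiliary block depends only on $\kappa_j^1$. So every label is a function of its key. Rejection occurs only if $\eta\ne z_i$. This proves part 1.

**Step 5: decoding.** Fix $\nu$ as in part 2, and fix a pure strategy of Min. The *list* of a key is the set of labels whose conditional probability in the terminal distribution exceeds $2^{-g}$. It has at most $2^g$ members and contains no fresh symbol.

Call a play *caught* if it is rejected or if one of its $2J+1$ labels is outside the corresponding list. Let $\chi$ be the probability of being caught. Then
$$H(\text{label}\mid\text{key})\ge\frac{g\chi}{2J+1}.\tag{5}$$

Fix $j$ and a tuple $(e,\kappa,p,v)$. Call a polynomial $M$ of degree at most $d_j$ *popular* for this tuple if $M(\tau)$ lies in the list of $(j,e,\kappa,p+\tau v)$ for at least a $q^{-1/10}$ fraction of $\tau\in\mathbb F^*$. Distinct polynomials agree on at most a $2q^{-9/10}$ fraction of $\mathbb F^*$. By (E6), at most $2q^{3/20}$ are popular. So the fraction of $\tau$ at which two popular polynomials agree is at most $4q^{-3/5}$.

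After move 1 of level $j$, define an assignment $y_j^e$ to each block $e$. Suppose exactly one polynomial $M$ that is popular for $(e,\kappa_j^e,p,x_j-p)$ satisfies $M(1)=a_j^e$. Then put $y_j^e(p)=M(0)$. Otherwise put $y_j^e(p)=0$.

For $j<J$, define $M_j=\operatorname{Dec}(y_j^0)$. In uncaught plays, $M_j$ belongs to a set of at most $2^g$ messages determined by $(\kappa_j,x_j)$. The same holds for $M_J$, with $x_J$ empty.

**Step 6: soundness.** Let $E_j$ be the event that $P_j(M_j,\pi_j)$ fails. The point $x_0$ is independent of $(i,\eta)$. So the hypothesis of part 2 and a union bound give
$$\Pr[E_0]\ge1-\chi-2^g4^{-g}\ge\tfrac12-\chi.$$
Also $\Pr[E_J]\le\chi$, since $E_J$ causes rejection.

Suppose $E_j$ holds for some $j<J$. The assignment $(y_j^0,y_j^1)$ is fixed before the constraint is drawn, and it violates at least a $\rho_0$ fraction of the constraints. Thus, with conditional probability at least $\rho_0/2$, either the play is rejected or $w\ne y_j^e(p)$.

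Suppose that $w\ne y_j^e(p)$, that the play is uncaught, and that $E_{j+1}$ does not occur. Then $M_{j+1}(0)=w$ and $M_{j+1}(t)=a_j^e$. Rescaling the direction of a line and the argument of a polynomial by $t$ preserves popularity. By the definition of $y_j^e(p)$, one of the following must therefore hold.

- Two polynomials that are popular for $\kappa_{j+1}$ agree at $t$.
- One of the at most $2^g$ candidates for $M_{j+1}$ is unpopular for $\kappa_{j+1}$, yet its value at $t$ lies in the list of $(j,e,\kappa_j^e,p+tv)$.

The point $x_j$ is uniform and independent of $(\kappa_j^e,e,p,t)$. Hence $t$ is uniform given $(\kappa_{j+1},x_{j+1})$. The two events therefore have total probability at most $4q^{-3/5}+2^gq^{-1/10}\le2q^{-1/20}$. Consequently,
$$\Pr[E_{j+1}]\ge\frac{\rho_0}2\Pr[E_j]-\chi-2q^{-1/20}.$$
Iterating gives
$$(J+2)\chi\ge\tfrac12(\rho_0/2)^J-2Jq^{-1/20}.$$
Since $q^{1/20}\ge2^{\sqrt L}$ and $J=O(\sqrt{\log L})$, we obtain $\chi\ge2^{-O(J)}$. Part 2 follows from (5). ∎

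### D.2 Encoding a debate

Let $\psi=\exists X_1\forall X_2\cdots\varphi(X_1,\dots,X_k)$, where $X_j\in\{0,1\}^N$ and $\varphi$ is a circuit of size at most $N$.

In a *token debate* there are $R_0$ tokens at each position $i\in I$. Each token has a *record*, initially empty. In round $j=1,\dots,k$, one player sees all records and appends a symbol of an alphabet $\Sigma$ to each. Min plays the odd rounds and Max the even rounds.

**Lemma 15 (Debate).** Let $g,\ell\ge1$ be integers and $\delta=2^{-2g-1}$. Let $Q$ be the least power of two with $Q\ge12k\ell^2/\delta^3$, and suppose $Q\le N$.

In polynomial time one can construct $I$, an alphabet $\Sigma$ of size $Q$, and a nondeterministic circuit defining *valid* families $z=(z_i)_{i\in I}$, where $z_i\subseteq\Sigma^k$ and $|z_i|\le\ell$. For every $R_0$, the following hold.

1. If $\psi$ is true, Min can ensure that the family $z_i=\{u:\text{at least }R_0/\ell\text{ tokens at }i\text{ have record }u\}$ is valid.
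2. If $\psi$ is false, Max can ensure that, for every valid $z$, less than a $4^{-g}$ fraction of the tokens have their record in the set $z_i$ of their position.

Both strategies give the same symbol to tokens with the same position and record.

*Proof.* **Step 1: the code.** Take a field $\mathbb K$ of characteristic two with $N^3\le|\mathbb K|\le2N^3$, and put $I=\mathbb K^2$. Regard $X\in\{0,1\}^N$ as the coefficient vector of a polynomial. Let $C(X)_{\alpha,\beta}$ be the first $\log Q$ bits of $\beta X(\alpha)$ in a fixed basis. Distinct codewords agree on at most a fraction $N/|\mathbb K|+1/Q\le\rho:=2/Q$ of the positions.

Given at most $\ell$ symbols at each position, we can find in polynomial time all $X$ such that $C(X)$ uses a given symbol on at least a $\delta$ fraction of positions. For each $\alpha$, list those $y\in\mathbb K$ for which $\beta y$ yields a given symbol for at least a $\delta/2$ fraction of $\beta$. By (E6) there are at most $4\ell/\delta$ of them. Every required $X$ passes through at least $\delta|\mathbb K|/2$ of the at most $4\ell|\mathbb K|/\delta$ points $(\alpha,y)$.

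Given $m$ distinct points, the algorithm of [GS] finds all polynomials of degree at most $N$ that pass through more than $\sqrt{Nm}$ of them. Its time is polynomial in $m$, $N$ and $|\mathbb K|$. It applies here because $|\mathbb K|>16N\ell/\delta^3$.

**Step 2: validity.** A record at position $i$ *matches* a prefix $\mathbf X=(X_1,\dots,X_j)$ if it begins with $C(X_1)_i,\dots,C(X_j)_i$. Call $\mathbf X$ *$z$-heavy* if, for at least a $\delta$ fraction of positions $i$, some member of $z_i$ matches it. Put $\iota=\delta/(2k)$. The family $z$ is *valid* if it has the following two properties.

- **(V1)** Every $z$-heavy sequence of length $k$ satisfies $\varphi$.
- **(V2)** Every $z$-heavy prefix $\mathbf X$ after which Min moves has an extension $(\mathbf X,X')$ such that, outside an $\iota$ fraction of positions, every member of $z_i$ matching $\mathbf X$ also matches $(\mathbf X,X')$.

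By (E6), there are at most $2\ell/\delta$ heavy prefixes of each length. Prefixes of heavy sequences are heavy, so Step 1 lets us list them length by length. After guessing the extensions in (V2), validity can be checked in polynomial time.

**Step 3: the strategy.** Call a prefix *frequent* if at least a $\delta/\ell$ fraction of all tokens match it. By (E6), there are at most $2\ell/\delta$ frequent prefixes of each length.

Let $\sigma$ be the winner's strategy in the quantifier game, extended arbitrarily to all prefixes. In each of the winner's rounds $j$, a token at $i$ receives the symbol $C(\sigma(\mathbf X))_i$. Here $\mathbf X$ is the lexicographically first frequent prefix of length $j-1$ that the token matches. If there is none, the token receives zero.

The encoding of a frequent prefix coincides with that of some other frequent prefix on at most a $2\ell\rho/\delta\le\iota$ fraction of positions. This gives the following property.

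**(∗)** Suppose $\mathbf X$ is frequent and the winner moves next. Outside an $\iota$ fraction of positions, every token matching $\mathbf X$ also matches $(\mathbf X,\sigma(\mathbf X))$.

**Step 4: $\psi$ is true.** For the family $z$ in part 1, every $z$-heavy prefix is frequent. So (∗) gives (V2). A heavy sequence that departed from $\sigma$ could be matched on at most an $\iota+\rho<\delta$ fraction of positions, which is impossible. Every heavy sequence therefore follows $\sigma$, and (V1) holds.

**Step 5: $\psi$ is false.** Suppose $z$ is valid, and the set $A$ of tokens with record in $z_i$ has density at least $2\delta=4^{-g}$. We construct prefixes of lengths $j=0,\dots,k$ that follow Max's strategy $\sigma$. Each will be matched by a subset of $A$ of density at least $2\delta-j\iota\ge\delta$ among all tokens.

Any such prefix is both frequent and $z$-heavy. We can therefore extend it by (V2) in Min's rounds and by (∗) in Max's rounds, losing density at most $\iota$ each time. The final sequence is heavy and falsifies $\varphi$. This contradicts (V1). ∎

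### D.3 Sampled-profile hardness

A $\Sigma_k\mathsf P$ computation reduces to a formula $\psi$ as in D.2, with $N$ at least the original input length. We may therefore assume $k\le\theta_{\rm sp}(N)-C\sqrt{\theta_{\rm sp}(N)}$. In particular $k=O(\log L)$.

Take $r=\lceil\sqrt{\log L}\rceil$, $g=\lfloor L/8^r\rfloor$ and $\ell=R_0=1$. Then $\log Q=O(g)$. A set containing at most one record has an encoding of $b=O(kg)\le L/4^r$ bits. Apply Lemma 14 to the valid families of Lemma 15.

The game starts from the uniform distribution on $I$. Its first $k$ rounds implement the debate by deterministic transitions on states (position, record). A token with final record $u$ then enters the verification arena at $(i,\{u\})$. The game has polynomial size and depth $d=k+O(r)$.

For any pure profiles, the occupied nonterminal states of a layer correspond bijectively to the values of $i$ and the chance moves so far. So the earlier entropies are fixed.

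If $\psi$ is true, the two lemmas give Min a strategy with terminal entropy at most $H^*+1$. If $\psi$ is false, they give Max a strategy with terminal entropy at least $H^*+2^{-O(r)}g$. Both guarantees hold against every sequence of opposing pure profiles, and hence against randomised strategies. The values are separated by at least
$$\gamma^kL\,2^{-O(r)}\ge\gamma^{-C\sqrt{\theta_{\rm sp}}}\,2^{-O(\sqrt{\theta_{\rm sp}})}.$$
This exceeds $3\varepsilon_0$ when $C$ is large. ∎

### D.4 Sampled-transition hardness

Under st, we imitate the splitting of mass by using many tokens. Each token keeps its name in its state until the last layer, where names are dropped. Tokens then move independently, and each can be given its own action.

**Lemma 16 (Copies).** Let $R$ named tokens of equal mass, with empirical law $\nu$, move in a one-player layered arena with $n_0$ states and depth $d$. The least expected terminal entropy is within $d\,\omega_{n_0}(\sqrt{n_0/R})$ of $F(\nu)$.

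*Proof.* Condition on the past, and let $\nu_t$ be the current empirical law. The tokens' actions define a mixed action $x$ with $\mathbb E\nu_{t+1}=\Upsilon_x\nu_t$. By (E3), (E4) and concavity of $\omega_{n_0}$,
$$|\mathbb EF(\nu_{t+1})-F(\Upsilon_x\nu_t)|\le\omega_{n_0}\bigl(\sqrt{n_0/R}\bigr).$$
We always have $F(\Upsilon_x\nu_t)\ge F(\nu_t)$. Equality holds for some pure profile, which the tokens can implement. Sum over the layers. ∎

**Step 1: the construction.** Let $k\le\theta_{\rm st}(N)-C$. Take
$$r=\lfloor\tfrac14\log L\rfloor,\qquad g=\lfloor\tfrac18\log L\rfloor,\qquad \ell=4^g\le L^{1/4}.$$
Then $J=O(1)$ and $\log Q=O(\log L)$. A set of at most $\ell$ records has an encoding of $b=O(\ell k\log Q)\le\sqrt L$ bits. So Lemmas 14 and 15 apply.

Place $R_0=E\ell/2$ named tokens at each position, where $E$ is a sufficiently large polynomial in $N$. All $R=R_0|I|$ tokens have equal mass. They first play the debate. For each token, Min then chooses a set $\eta$ of at most $\ell$ records that contains the token's own record $u$. A fair coin sends the token either to the verification arena at $(i,\eta)$ or to an *audit*.

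An audited token draws a uniform bucket $e\in[E]$ and a uniform slot $s\in[\ell]$. Min then sends it to a terminal state $(i,e,\phi)$. Here $\phi$ is a partial map from slots to records, subject to two conditions:

- $\phi(s)=u$.
- The records at any two distinct slots are distinct, and first differ in one of Max's rounds.

A map with a single slot is always available. There are at most $(Q^k+1)^\ell\le N$ partial maps, so the game has polynomial size. Insert waiting steps so that all tokens are absorbed at the same time $d=k+O(1)$. Until then the entropy is exactly $\log R$.

**Step 2: the terminal entropy.** Let $\nu$ be the empirical law of $(i,\eta)$, and let $R'$ be the number of audited tokens. Let $H'$ be the terminal entropy when all audit states are identified. Put $\Gamma=\frac1R\sum Y\log Y$, where $Y$ runs over the numbers of tokens in the terminal audit states. By the chain rule, the terminal entropy is
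$$H'+\frac{R'}R\log R'-\Gamma.$$
The middle term has expectation $\frac12\log R+O(1)$.

Apply Lemma 16 to the verification arena preceded by the fair coin, with a single path in place of the audit. For large $E$, it shows that the least value of $\mathbb EH'$ is $F(\nu)/2+O(1)$. Min's audit choices do not affect $H'$, and her verification choices do not affect $\Gamma$.

**Step 3: $\psi$ is false.** Max follows Lemma 15. For every valid $z$ we have $\Pr[\eta=z_i]\le\Pr[u\in z_i]<4^{-g}$. Hence $F(\nu)\ge H^*+\Omega(g)$.

Max treats equal records at a position alike. So two records at one position never first differ in one of his rounds. Tokens that share an audit state must therefore share a position, a bucket and a slot.

For a given audited token, the expected number of other such tokens is at most $R_0/(2E\ell)=1/4$. Jensen's inequality gives $\mathbb E\Gamma\le1$. The expected terminal entropy is at least
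$$\tfrac12(\log R+H^*)+\Omega(g)-O(1).$$

**Step 4: $\psi$ is true.** Min follows Lemma 15 and obtains a valid family $z$. Call a token *rare* if its record is not in $z_i$, and let $\beta$ be the fraction of rare tokens. Min chooses $\eta=z_i$ for all other tokens. Then $F(\nu)\le H^*+1+g\beta$.

Call a rare audited token *isolated* if no other audited token with its position and bucket shares its slot or its record. The expected number sharing its slot is at most $1/4$. The same bound holds for its record, which is held by fewer than $R_0/\ell$ tokens at that position. So the expected number of isolated tokens is at least $\beta R/4$.

Min treats equal records at a position alike. Hence distinct records at one position first differ in one of Max's rounds. She can therefore send all isolated tokens with the same $(i,e)$ to a single state. The remaining tokens can only increase $\Gamma$.

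There are $2R/\ell$ pairs $(i,e)$, and $Y\log Y\ge Y\log\ell-\ell$ for all $Y\ge0$. Thus
$$\mathbb E\Gamma\ge\tfrac\beta4\log\ell-2=\tfrac12g\beta-2.$$
This cancels the term $g\beta/2$ in $F(\nu)/2$. The expected terminal entropy is at most $\frac12(\log R+H^*)+O(1)$.

The two cases are separated by $\Omega(g)=\Omega(\log L)$ bits. After discounting, the values are separated by $\Omega(\gamma^k\log L)=\Omega(\gamma^{-C})$, which exceeds $3\varepsilon_0$ for large $C$. This completes the proof of Theorem 10. ∎

### D.5 One-player hardness

**NP-hardness for every gap.** Given a circuit, let $I=\{i\}$ and $b=1$. Let $\mathcal Z=\{0\}$ if the circuit is satisfiable, and $\mathcal Z=\emptyset$ otherwise. The given circuit serves as a nondeterministic description of $\mathcal Z$. Apply Lemma 14 with $r=\lfloor\frac14\log L\rfloor$ and $g=\lfloor\sqrt L\rfloor$, and start at $(i,0)$.

The depth is constant, and the terminal entropies are separated by $\Omega(\sqrt L)$. This proves NP-hardness under sp for every $\varepsilon_0$. Fact 3 transfers it to av, and Lemma 16 transfers it to st.

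**AM-hardness.** We use [Dru, Theorem 1]. An instance is a system of constraints on pairs of variables. Arthur's variables are Boolean, and Merlin's range over a fixed alphabet. For some absolute $\epsilon_1>0$, it is AM-hard to distinguish these two cases:

- Every assignment to Arthur's variables extends to a satisfying assignment.
- For at least half of the assignments to Arthur's variables, every extension violates at least an $\epsilon_1$ fraction of the constraints.

If some constraint is unsatisfiable by itself, output a fixed no-instance. Otherwise let $p_v$ be the probability that a uniform endpoint of a uniform constraint is the variable $v$. Create a named *heavy* token of mass $p_v/2$ for each $v$. Also create $R$ named *light* tokens of mass $1/(2R)$, divided equally among the constraints.

In the first round, the heavy tokens of Arthur's variables draw their values by fair coins, while all other tokens wait. In the second round, Min chooses values for the other heavy tokens. She also chooses, for each light token, an assignment satisfying its constraint. A heavy token is then absorbed at (its variable, its value). A light token is absorbed at the corresponding pair for a uniformly random endpoint of its constraint.

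Condition on the first-round coins and on Min's choices. The mean terminal distribution has entropy $H(p)+H(\text{value}\mid\text{variable})$. By (E3) and (E4), a polynomial $R$ makes the expected terminal entropy differ from this by at most $\epsilon_1/32$.

In the first case, Min can make the conditional entropy zero.

In the second case, with probability at least $1/2$ the heavy tokens' assignment violates at least an $\epsilon_1$ fraction of the constraints. The mean distribution then has mass at least $\epsilon_1/4$ on values that differ from those of the heavy tokens. Each such value has conditional probability at most $1/2$, so the conditional entropy is at least $\epsilon_1/4$.

The values in the two cases are therefore separated by at least $\gamma^2(\epsilon_1/8-\epsilon_1/16)=\gamma^2\epsilon_1/16$. Theorem 11 follows with $c=\epsilon_1/48$. ∎
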